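\documentclass[a4paper,twocolumn,prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optically guided atom accelerometer that cancels the phase of its own waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a guided atom interferometer can measure a constant acceleration while cancelling the entire classical phase of its waveguide. The axial potential may be unknown, asymmetric and strongly anharmonic. The sequence uses four Bragg pulses, with the guide power quadrupled between the middle two, and retains the largest fraction of its space-time area that this power ratio allows. We bound the remaining wave-packet error rigorously. For ideal pulses and non-interacting atoms in a one-dimensional model of a 1\,Hz rubidium guide, the scale factor is $2.4\times10^{6}$\,s$^2$/m and the contrast exceeds 93\%. A 10\,$\mu$m drift of the focus leaves a bias below $3\times10^{-8}$\,m/s$^2$, four orders of magnitude less than in any interferometer run in that guide at constant power.
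\end{abstract}

\maketitle

Waveguides promise the long interrogation times of an atomic fountain in a sensor a few millimetres long. McDonald \emph{et al.} built a Mach-Zehnder (MZ) accelerometer in a single optical dipole beam and reached $\Delta a=7\times10^{-4}$\,m/s$^2$ with a 2.5\,ms sequence \cite{McDonald}. They also guided atoms for 520\,ms, and projected a gain of many orders of magnitude from an interferometer of that length. Since then the momentum splitting in optical guides has reached $80\hbar k$ \cite{McDonald80}, and guided acceleration-sensitive sequences have been run for 150\,ms \cite{Multiplexed}. Atoms pinned in a lattice stay coherent for a minute, at separations of micrometres \cite{Panda}.

A basic obstacle to long sequences with large separations is that the guide pushes on the atoms along its axis. The guide of Ref.~\cite{McDonald} has a quoted axial frequency $\omega=2\pi\times1$\,Hz, so the arms of the projected 520\,ms interferometer would stop separating before the mirror pulse arrived. The force also biases the measurement. At constant power the axial potential $V$ and the acceleration $a$ enter only as $V(x)-max$, and no pulse sequence can tell them apart. Moving the focus of a harmonic guide by $d$ is read as an acceleration $\omega^2d$. This ambiguity has been encountered in an optical trap \cite{Masi}.

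Existing remedies address the contrast. Reciprocal and multi-loop paths reject the static guide force \cite{Burke,Kim}, giving fringes at 0.9\,s \cite{Kim}, but they reject a constant acceleration with it. Free-oscillation interferometers let the trap reflect the atoms \cite{Horikoshi,Burke,Kafle}, and anharmonicity then adds phase shifts of its own \cite{Leonard,LaRow}. Roura closes an MZ in a quadratic potential by changing the wavelength of the mirror pulse \cite{Roura}, and Ufrecht extends this to anharmonic perturbations \cite{Ufrecht}. In a 1\,Hz guide the required change is already a part in $10^3$ for pulses 7\,ms apart, and the bias remains.

An optical guide has one property that distinguishes it from inertia: its force is proportional to a power that we control. Atomic clocks use power modulation to remove light shifts \cite{Yudin}, and Ref.~\cite{Kim} modulated a probe beam in step with the atoms in order to detect it. Here we combine power modulation with mechanical similarity \cite{Landau}. If a potential is quadrupled and the launch speed doubled, a particle follows the same path in half the time. Its action doubles, while the phase due to a uniform acceleration is halved. Time-stretched segments are balanced in a related way in dynamically corrected gates \cite{Khodjasteh}.

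In this paper we use these two scalings to construct what is, to our knowledge, the first guided accelerometer that cancels an unknown guide potential non-perturbatively in a single shot. We prove that its contrast $C$ and phase $\Phi$ obey
\begin{equation}
\left|Ce^{i\Phi}-e^{iSa}\right|\le\epsilon,\qquad S=\frac{3mA}{2\hbar},
\label{main}
\end{equation}
where $A$ is the space-time area of the first of its three lobes. The error $\epsilon$, given in Eq.~(\ref{eps}), depends on the anharmonicity only through terms of second and higher order in the extent of the wave packet about its reference path. It vanishes in a harmonic guide. All our results are analytical, and we report no experiment or simulation.

We consider non-interacting atoms of mass $m$ with the axial Hamiltonian
\begin{equation}
H=\frac{p^2}{2m}+w(t)V(x)-max,
\label{H}
\end{equation}
where $w$ is the guide power relative to its initial value. The potential $V$ is smooth, with bounded second, third and fourth derivatives. Power steps and Bragg pulses are instantaneous. Each pulse gives the two arms opposite kicks of size $mu=2\hbar k$, as in sequential double Bragg diffraction \cite{Ahlers}. The initial splitting is thus $4\hbar k$, the same as in Ref.~\cite{McDonald}. If $\psi_\pm$ are the normalised states delivered by the two arms, the fraction of atoms returned to rest is $\frac12[1+C\cos(\Phi+\phi)]$. Here $\phi$ collects the laser phases and $Ce^{i\Phi}=\langle\psi_-|\psi_+\rangle$.

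The sequence has two settings, a launch point $x_0$ and a time $T$. With $w=1$ and $a=0$, launch classical atoms from $x_0$ with velocities $+u$ and $-u$. Call their paths $x_R(t)$ and $x_L(t)$, and their first return times $T_R$ and $T_L$. We require $T_R=T_L=T$. Both settings can be found by imaging the returning clouds, without knowing $V$. In a symmetric well deep enough to return the atoms, $x_0$ is the centre.

A launch point also exists without symmetry. Suppose that $V''\le m\Omega^2$, and that outside some interval $(x_a,x_b)$ the force points inward with magnitude at least $F=2mu\Omega/\pi$. Suppose also that all stationary values of $V$ lie less than $mu^2/2$ above its minimum, which permits a corrugated floor. Every turning point is then simple, so $T_R$ and $T_L$ are continuous in $x_0$. For a launch from $x_b$ we have $T_R\le2mu/F=\pi/\Omega$. At a distance $r$ to the left of $x_b$ the retarding force is at most $m\Omega^2r$. An atom that turns at $r=D$ therefore has speed at most $\Omega\sqrt{D^2-r^2}$, and
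\begin{equation}
T_L\ge2\int_0^D\frac{dr}{\Omega\sqrt{D^2-r^2}}=\frac{\pi}{\Omega}\ge T_R.
\label{compare}
\end{equation}
At $x_a$ the roles are reversed, so $T_R=T_L$ somewhere in $[x_a,x_b]$. Only the part of $V$ reached by these launches enters the argument.

\begin{table}[b]
\caption{The three lobes of the $+$ arm. It receives kicks $+mu$, $-mu$, $-mu$, $+mu$ at $t=0$, $T$, $3T/2$, $5T/2$. For the $-$ arm, exchange $R$ and $L$ and reverse all velocities and kicks.}
\label{seq}
\begin{ruledtabular}
\begin{tabular}{cccc}
Interval & $w$ & Path $X_+(t)$ & Velocity\\
\hline
$0$ to $T$ & 1 & $x_R(t)$ & $u\to-u$\\
$T$ to $3T/2$ & 4 & $x_L(2t-2T)$ & $-2u\to2u$\\
$3T/2$ to $5T/2$ & 1 & $x_R(t-3T/2)$ & $u\to-u$
\end{tabular}
\end{ruledtabular}
\end{table}

The interferometer is set out in Table~\ref{seq}. The first pulse splits the cloud, and the guide brings both arms back at time $T$. As they cross, the second pulse doubles their speeds and the power is quadrupled. Each arm now follows the path just taken by the other, twice as fast. These are exact trajectories, because $x(2t)$ solves $m\ddot x=-4V'$ whenever $x(t)$ solves $m\ddot x=-V'$. At the next crossing the speeds and the power are restored and the first lobe is repeated. The last pulse recombines the arms at $x_0$. By energy conservation, the reference paths $X_\pm$ meet every pulse exactly on Bragg resonance, whatever the shape of $V$.

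Each arm visits one side of the guide twice at unit power, and the other side once at four times the power for half as long. Hence for every function $f$ of position
\begin{align}
\int w f(X_+)\,dt&=\int w f(X_-)\,dt\nonumber\\
&=2\int_0^T[f(x_R)+f(x_L)]\,dt,
\label{balance}
\end{align}
where unmarked integrals run over the whole sequence. The energy on each lobe is $wE$, with $E=mu^2/2+V(x_0)$, so the Lagrangian at $a=0$ is $w(E-2V)$. Taking $f=E-2V$ shows that the two classical actions are exactly equal. Taking $f=\delta V$ shows that a change $\delta V$ in the guide shape between shots gives no first-order classical phase, even without retuning. The acceleration does not carry the weight $w$, and it survives:
\begin{equation}
\int(X_+-X_-)\,dt=A-\frac A2+A=\frac{3A}{2},
\label{area}
\end{equation}
with $A=\int_0^T(x_R-x_L)\,dt>0$.

To obtain the quantum signal we put $y=x-X_\pm(t)$ and write
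\begin{equation}
\psi_\pm=e^{i(J_\pm+m\dot X_\pm y)/\hbar}\,\varphi_\pm(y,t).
\end{equation}
Between pulses we take $\dot J_\pm=\frac12m\dot X_\pm^2-wV(X_\pm)+maX_\pm$. At a kick $\Delta p$ we add $x_0\Delta p$ to $J_\pm$, which keeps $\varphi_\pm$ continuous. Substitution in the Schr\"odinger equation shows that $\varphi_\pm$ evolve from a common initial state under
\begin{align}
h_\pm={}&\frac{p^2}{2m}-may\nonumber\\
&+w\left[V(X_\pm+y)-V(X_\pm)-V'(X_\pm)y\right].
\label{h}
\end{align}
The kicks on each arm sum to zero, so their contributions to $J_\pm$ cancel, as does the position of the Bragg optics. Equations (\ref{balance}) and (\ref{area}) then give the exact result
\begin{equation}
Ce^{i\Phi}=e^{iSa}\langle\varphi_-|\varphi_+\rangle.
\label{exact}
\end{equation}
In a harmonic guide $h_+=h_-$ and $A=4u/\omega^2$. In that case $C=1$ and $\Phi=12ka/\omega^2$, for every initial state, every focus position and every $a$.

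For a general guide, let $g_\pm$ evolve from the same initial state with the bracket in Eq.~(\ref{h}) replaced by $\frac12V''(X_\pm)y^2$. This is the standard comparison used for semiclassical wave packets \cite{Hagedorn}. Mixed states are included by purification. Let $\ell_n$ be the largest value of $\langle|y|^n\rangle^{1/n}$ in either $g_+$ or $g_-$ during the sequence, and let $M=\sup|V''''|$. By Taylor's theorem the discarded part of the bracket has magnitude at most $|V'''(X_\pm)||y|^3/6+My^4/24$. Since the evolution is unitary, Duhamel's formula gives
\begin{equation}
\|\varphi_\pm-g_\pm\|\le\frac1\hbar\int w\left[\frac{|V'''(X_\pm)|}{6}\ell_8^3+\frac{M}{24}\ell_8^4\right]dt,
\end{equation}
where we used $\ell_6\le\ell_8$. The overlap $\langle g_-|g_+\rangle$ starts at 1, and its time derivative is
\begin{equation}
-\frac{iw}{2\hbar}\left[V''(X_+)-V''(X_-)\right]\langle g_-|y^2|g_+\rangle.
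\end{equation}
The Cauchy-Schwarz inequality bounds the matrix element by $\ell_2^2$. Finally, $\langle\varphi_-|\varphi_+\rangle$ differs from $\langle g_-|g_+\rangle$ by at most $\|\varphi_+-g_+\|+\|\varphi_--g_-\|$. Summing these errors over the three lobes proves Eq.~(\ref{main}) with
\begin{align}
\hbar\epsilon={}&2\ell_2^2\int_0^T|V''(x_R)-V''(x_L)|\,dt+\tfrac13MT\ell_8^4\nonumber\\
&+\tfrac23\ell_8^3\int_0^T\left(|V'''(x_R)|+|V'''(x_L)|\right)dt.
\label{eps}
\end{align}
When $\epsilon<1$ the contrast is at least $1-\epsilon$ and the acceleration bias is at most $(\arcsin\epsilon)/S$.

The first term of Eq.~(\ref{eps}) vanishes in a symmetric guide. In a strongly asymmetric one it can make $\epsilon$ exceed 1, but a fringe survives. Take a centred pure Gaussian whose position and momentum widths scale as $\sqrt\hbar$. After $y$ is rescaled by $\sqrt\hbar$, the equations for $g_\pm$ contain $\hbar$ only through $a/\sqrt\hbar$. For small $a/\sqrt\hbar$ it follows that
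\begin{equation}
Ce^{i\Phi}=e^{iSa}\left[\chi+O(\sqrt\hbar)+O(|a|/\sqrt\hbar)\right].
\end{equation}
The constant $\chi$ is independent of $\hbar$ and $a$, and it is nonzero because two Gaussians are never orthogonal. The guide therefore contributes a phase of order $\hbar^0$, while the signal, like the guide phase of a conventional interferometer, is of order $1/\hbar$.

Reversing the arms in the middle lobe costs signal, and this cost cannot be reduced at the same power ratio. Consider any closed two-path interferometer, with any pulses, any power profile $1\le w\le s$ and arm separation $\Delta X(t)$. To first order, an added potential changes the phase by $-1/\hbar$ times its integral around the loop \cite{Storey}. Rejecting even a uniform guide force thus requires $\int w\Delta X\,dt=0$. Consequently
\begin{align}
\left|\int\Delta X\,dt\right|&=\left|\int\left(1-\frac{2w}{s+1}\right)\Delta X\,dt\right|\nonumber\\
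&\le\frac{s-1}{s+1}\int|\Delta X|\,dt.
\label{bound}
\end{align}
At constant power no signal is left. Our sequence has $s=4$, signed area $3A/2$ and total area $5A/2$. It attains the bound of $3/5$ while rejecting every shape of potential.

Longer sequences follow in the same way. Give lobe $j$ a nonzero integer $n_j$, and run it with launch velocity $n_ju$ for the $+$ arm, power $n_j^2$ and duration $T/|n_j|$. The net kick and the action difference are both proportional to $\sum n_j$, while $S=(mA/\hbar)\sum1/n_j$. With two lobes these vanish together, so three is the minimum. Taking $n_2$ lobes of order $n_1$ and $n_1$ lobes of order $-n_2$, with $n_2>n_1>0$, attains Eq.~(\ref{bound}) for $s=(n_2/n_1)^2$. The bound is therefore sharp whenever $\sqrt s$ is rational.

This freedom also handles potentials that scale differently with power. A perturbation $w^\nu W(x)$ gives the first-order classical phase
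\begin{equation}
-\frac1\hbar\sum_j\mathrm{sgn}(n_j)|n_j|^{2\nu-1}\int_0^T[W(x_R)-W(x_L)]\,dt.
\label{nu}
\end{equation}
The energy of a harmonic transverse mode has $\nu=\frac12$, and that of the gravitational sag has $\nu=-1$. The sequence $(1,-2,3,-2)$ cancels both $\nu=1$ and $\nu=\frac12$ and keeps $S=mA/3\hbar$. More generally, any $K$ distinct nonzero exponents with $2\nu$ an integer can be cancelled together. Form the matrix $n^{2\nu-1}$, with $n=1,\dots,K+1$ and $\nu$ running over these exponents and zero. It is rational, and it is nonsingular by Descartes' rule of signs. Hence there are signed integer numbers of lobes of each order for which only the $\nu=0$ sum, the signal, is nonzero.

We now evaluate the three-lobe sequence for the parameters of Ref.~\cite{McDonald}. For $^{87}$Rb and 780\,nm Bragg light, $u=11.77$\,mm/s. An 80\,$\mu$m waist at 1065\,nm has Rayleigh length $z=18.9$\,mm. We keep the full axial profile of the beam,
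\begin{equation}
V=\frac{m\omega^2z^2}{2}\frac{\xi^2}{1+\xi^2},\qquad\xi=\frac xz,
\end{equation}
with $\omega=2\pi\times1$\,Hz. Writing $(1+\xi^2)^{-1}=\mathrm{Im}\,(\xi-i)^{-1}$ gives $M=12m\omega^2/z^2$, and hence $|V'''|\le M|x|$. Energy conservation keeps the paths within $|\xi|<0.1$. There $V'/(m\omega^2x)$ lies between $1.01^{-2}$ and 1, and $V''/m\omega^2$ lies between 0.941 and 1. The comparison used in Eq.~(\ref{compare}) then gives $0.500\,\mathrm{s}\le T\le0.505\,\mathrm{s}$. The impulse relation $\int_0^TV'(x_R)\,dt=2mu$ gives $1\le A\omega^2/4u\le1.01^2$. The sequence therefore lasts about 1.26\,s, separates the arms by 3.8\,mm, and has $S$ between $2.44\times10^6$ and $2.50\times10^6$\,s$^2$/m.

It remains to bound $\ell_8$. We take a Gaussian initial state. The states $g_\pm$ then stay Gaussian, with moments transported by $\ddot y=-wV''(X_\pm)y/m+a$. Define $\bar\omega=\pi/T$, $\rho=\sqrt w$ and $\theta=\bar\omega\int_0^t\rho\,dt'$, so that each lobe advances $\theta$ by $\pi$. Put $V''(X_\pm)=m\bar\omega^2(1+\delta)$, where $|\delta|\le0.059$ by the bounds above, and write
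\begin{align}
y&=c_1\cos\theta+(c_2/\rho)\sin\theta,\nonumber\\
\dot y/\bar\omega&=-\rho c_1\sin\theta+c_2\cos\theta.
\end{align}
The vector $\mathbf c$ is continuous at the power steps, since $\sin\theta=0$ there. Between them
\begin{equation}
\mathbf c\cdot\frac{d\mathbf c}{d\theta}=\rho\tilde y\left(-y\,\delta+\frac{a}{\rho^2\bar\omega^2}\right),
\end{equation}
where $\tilde y=c_2\cos\theta-(c_1/\rho)\sin\theta$. Because $y^2+\tilde y^2\le|\mathbf c|^2$, we have $d|\mathbf c|/d\theta\le\frac12\rho|\delta||\mathbf c|+|a|/(\rho\bar\omega^2)$. Integrating over the three lobes gives a growth factor of at most $e^{2\pi\times0.059}<1.45$, so
\begin{equation}
|y|\le1.45\,b,\qquad b=\sqrt{y_0^2+v_0^2/\bar\omega^2}+8|a|/\bar\omega^2.
\end{equation}
This bounds the mean position when $y_0$ and $v_0$ are the initial offset from the focus and the initial velocity of the cloud. Suppose the initial covariance matrix of $(y,p/m\bar\omega)$ has no eigenvalue above $\sigma^2$. The same inequality with $a=0$ then bounds the width by $1.45\sigma$. The eighth moment of a unit Gaussian is $105<1.8^8$, so $\ell_8\le1.45(b+1.8\sigma)$.

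We choose $\sigma=8\,\mu$m, just above the axial ground-state width, and $b\le10\,\mu$m. This allows, for example, a focus displaced by 10\,$\mu$m or an acceleration of up to $4.8\times10^{-5}$\,m/s$^2$, which is 18 fringes either side of zero. With $\ell_8\le35.4\,\mu$m, $A\le1.22\times10^{-3}$\,m\,s and $M/\hbar\le1.82\times10^{15}$\,m$^{-4}$s$^{-1}$, Eq.~(\ref{eps}) gives
\begin{equation}
\epsilon\le\frac{M}{3\hbar}\left(2A\ell_8^3+T\ell_8^4\right)<0.07.
\end{equation}
Thus $C>0.93$ and the bias is below $3\times10^{-8}$\,m/s$^2$ throughout this range. At constant power the same displacement of the focus would be read as $3.9\times10^{-4}$\,m/s$^2$. The scale factor is about $5\times10^4$ times the 50\,s$^2$/m demonstrated in Ref.~\cite{McDonald}. It also exceeds the $2.2\times10^6$\,s$^2$/m of the force-free 520\,ms interferometer projected there, using nearly the same length of guide for a longer time. With $5\times10^5$ atoms and no loss, the projection noise would be about $6\times10^{-10}$\,m/s$^2$ per shot.

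Two leading-order estimates show the effect of imperfections. First, an aberration $\gamma m\omega^2x^3/z$ biases a single-lobe interferometer by $2\gamma u^2/3z$, or $5\times10^{-5}$\,m/s$^2$ for $\gamma=0.01$. Our sequence removes this term. What replaces it is limited by the first term of Eq.~(\ref{eps}) to $8\gamma\omega^2\ell_2^2/z\approx2\times10^{-8}$\,m/s$^2$ for a centred cloud. Second, suppose that a timing or overall power error makes $\omega T=\pi+\eta$ in a harmonic guide. Each lobe then adds $2u\eta/\omega$ to the final separation, and the contrast becomes $\exp[-(12k\sigma\eta)^2/2]$. A relative error of $10^{-4}$ in $\omega T$ costs 3\%. Running the sequence twice in succession cancels the separation to first order in $\eta$, because three lobes invert phase space.

Several effects lie outside Eq.~(\ref{H}), and our bound does not cover them. Real power steps must be shaped to avoid transverse excitation. The transverse energies must be absorbed by trimming the lobe durations, and their asymmetric parts rejected using Eq.~(\ref{nu}). The example needs a peak power of 18\,W, at which photon scattering will lower the contrast. It also assumes a momentum width near $0.01\hbar k$, far below that of Ref.~\cite{McDonald}, and negligible interactions. For so compact a cloud this calls for a species whose scattering length can be tuned to zero, such as $^{85}$Rb or $^{39}$K \cite{Kim}, with good control of magnetic forces. The vibrations that limited Ref.~\cite{McDonald} are true accelerations and must still be isolated or measured. Finally, $S$ depends on the guide through $A$, and must be calibrated from the trajectories or with a known tilt.

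In summary, we have shown that two slow lobes and one fast, reversed lobe at four times the guide power have equal classical actions in the two arms, whatever the shape of the confining well. The sequence remains sensitive to a constant acceleration and attains the general limit on how much of the enclosed area can be kept. Its wave-packet error is zero in a harmonic guide and is bounded explicitly otherwise. The axial force of an optical waveguide, which has so far limited its useful length, can then serve as the mirror of a millimetre-scale accelerometer.

\end{document}
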